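\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theoremLetter}{Theorem}
\renewcommand{\thetheoremLetter}{\Alph{theoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spfp}{\mathrm{Sp}_R^{\mathrm{fp}}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\hSyn}{\widehat{\mathrm{Syn}}}
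\newcommand{\FilSp}{\mathrm{FilSp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\KU}{\mathrm{KU}}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}

\title{Cellularity of Synthetic Spectra\\ for Quotients of Morava E-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all regular quotients $E/I$ of Morava E-theory whose synthetic spectra are generated by the bigraded spheres. At height $h$, this happens exactly when $I$ is an invariant prime ideal, or when $I=(p^k)$ and $h<p-1$. After hypercompletion, every regular quotient of Adams type becomes cellular and admits a filtered model. We also construct an $\E_\infty$-ring of Adams type for which cellularity fails even after hypercompletion.
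\end{abstract}

For a ring spectrum $R$ of Adams type, let $\Syn_R$ be Pstr\k{a}gowski's $\infty$-category of synthetic spectra \cite{Pst}, and let $\hSyn_R$ be its hypercompletion. Either category is called \emph{cellular} if its only object with vanishing bigraded homotopy groups is zero. The main theorem of Barkan and van Nigtevecht \cite{BvN} says that $\Syn_E$ is cellular for a Morava E-theory $E$, and hence is a category of modules in filtered spectra.

We settle the same question for every quotient of $E$ by a regular sequence. The answer depends on the singularities of the quotient and on the $p$-torsion in the Morava stabiliser groups. Write $\Wh$ for the Whitehead filtration, and $\sigma=\map(\nu\Sph,\Wh(\tau^{-1}\nu\Sph)\otimes-)$ for the signature functor from $\Syn_R$ to filtered spectra.

\begin{theoremLetter}\label{thm:A}
Let $E$ be a Morava E-theory at a prime $p$ and height $h\geq1$. Let $I\subsetneq E_0$ be generated by a regular sequence, possibly empty, and put $R=E/I$. Then $R$ is of Adams type if and only if $I$ is invariant. In that case the following hold.
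\begin{enumerate}[label=\textup{(\arabic*)}]
\item The $\infty$-category $\Syn_R$ is cellular if and only if
\[
I\text{ is prime},\qquad\text{or}\qquad I=(p^k)\text{ for some }k\geq1\text{ and }h<p-1.
\]
\item Exactly in these cases, $\sigma$ is a symmetric monoidal equivalence $\Syn_R\simeq\Mod_{\sigma\nu\Sph}(\FilSp)$.
\item In all cases, $\hSyn_R$ is cellular, and it is symmetric monoidally equivalent to the Bousfield localisation of $\Mod_{\sigma\nu\Sph}(\FilSp)$ at $\sigma\nu R$.
\end{enumerate}
\end{theoremLetter}
\begin{proof}
Combine Proposition~\ref{prop:adams}, Theorems~\ref{thm:positive}, \ref{thm:codim2} and~\ref{thm:codim1}, and Corollary~\ref{cor:filtered}.
\end{proof}

The case $I=0$ is the one considered in \cite{BvN}. At height one, the theorem says that $\Syn_{\KU/p^k}$ is cellular for all odd $p$, whereas $\Syn_{\KU/4}$ is not. At heights $h\geq2$, cellularity fails for $E/(p,v_1^2)$ at every prime. One might hope to exclude such examples by asking for more commutativity, or to repair cellularity in general by hypercompleting. Even both measures together do not suffice.

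\begin{theoremLetter}\label{thm:B}
For every prime $p$ there is a $\KU_{(p)}$-local $\E_\infty$-ring $R$ of Adams type such that neither $\Syn_R$ nor $\hSyn_R$ is cellular.
\end{theoremLetter}
\begin{proof}
The construction is given in Section~\ref{sec:Einfty}.
\end{proof}

Cellularity was first proved for $\mathrm{MU}$ by Pstr\k{a}gowski \cite[Theorem~6.2]{Pst}, and then for connective rings by Lawson \cite{Law}. Its connection with filtered models is explained in \cite[Appendix~C]{BHS}, \cite{Law} and \cite[Section~2]{BvN}. Barkan and van Nigtevecht give a sufficient condition for cellularity in terms of finite spectra, and ask whether it is necessary. We show that it is necessary for regular quotients of $E$, which is the starting point for our negative results, but that it is not necessary in general.

Our use of Landweber filtrations in the positive cases follows Hovey \cite[Section~6]{Hov}. The negative cases use matrix factorisations and the periodicity operator of a hypersurface \cite{Eis}, and were suggested by the differential modules of Avramov, Buchweitz and Iyengar \cite{ABI}. In Theorem~\ref{thm:B} we compare two lattices by means of the equation $st=p$, a device familiar from moduli theory \cite{AHH}. We do not obtain a classification for arbitrary rings of Adams type.

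\section{A criterion for cellularity}

In this section $R$ is a homotopy-associative ring spectrum of Adams type. We assume that $R_*$ acts centrally on $R$-homology, as it does in all our examples. We write $\Spfp$ for the finite spectra with finitely generated projective $R$-homology, and we call a map of spectra a \emph{cover} if it is surjective on $R_*$.

Following \cite{BvN}, a cofibre sequence is \emph{$R$-exact} if its second map is a cover. We write $\Thick^R(\Sph)\subseteq\Spfp$ for the closure of $\Sph$ under shifts, retracts, and 2-out-of-3 for $R$-exact sequences. A synthetic spectrum is \emph{cellular} if it lies in the localising subcategory generated by the bigraded spheres.

We use the following facts from \cite[Theorem~2.8, Section~4 and Section~5.1]{Pst}.
\begin{enumerate}[label=(S\arabic*)]
\item A synthetic spectrum is an additive functor $(\Spfp)^{\mathrm{op}}\to\Sp$ taking $R$-exact sequences to fibre sequences. The objects $\nu P$ for $P\in\Spfp$ corepresent evaluation, and they are compact generators.
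\item The functor $\nu\colon\Sp\to\Syn_R$ is fully faithful, preserves filtered colimits, and takes $R$-exact sequences to cofibre sequences. It is the connective cover of the colimit-preserving functor $\tau^{-1}\nu$.
\item The heart of the sheaf t-structure is the category of $R_*R$-comodules, and $\nu X/\tau=\tau_{\leq0}\nu X$ corresponds to $R_*X$. Moreover, $[\nu P,\Sigma^s\nu X/\tau]\cong\Ext^{s,0}_{R_*R}(R_*P,R_*X)$.
\item Hypercompletion is Bousfield localisation at $\nu R$. It kills exactly those $Y$ for which $\pi_{*,*}(\nu R\otimes Y)=0$.
\end{enumerate}

\begin{lemma}\label{lem:cover}
Let $\cP\subseteq\Spfp$ be closed under finite sums, shifts and duals, and suppose that $R$ is a filtered colimit of objects of $\cP$. Then any finitely many classes in the $R$-homology of a spectrum $X$ lie in the image of a map $P\to X$ with $P\in\cP$.
\end{lemma}
\begin{proof}
A class in $R_nX$ comes from $\pi_n(P\otimes X)$ for some map $P\to R$ with $P\in\cP$. It is then in the image of the adjoint map $\Sigma^nDP\to X$. Now take sums.
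\end{proof}

\begin{proposition}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Thick^R(\Sph)=\Spfp$.
\item $\Syn_R$ is cellular, and $R$ is a filtered colimit of objects of $\Thick^R(\Sph)$.
\end{enumerate}
\end{proposition}
\begin{proof}
That (a) implies (b) is \cite[Proposition~1.3]{BvN} together with the definition of Adams type. Assume (b), and put $\cT=\Thick^R(\Sph)$. Duality preserves $R$-exact sequences in $\Spfp$, so Lemma~\ref{lem:cover} applies to $\cT$.

Say that $X\in\Syn_R$ has property $(*_j)$ if every map from $X$ to a $j$-connective object factors through $\Sigma^j\nu T$ for some $T\in\cT$. This property passes to retracts. We establish two more closure properties.

First, $(*_j)$ implies $(*_{j+1})$. To see this, consider $f\colon\nu T\to V$ with $T\in\cT$ and $V$ being $1$-connective. The sheaf $\pi_0V$ is zero, so $f$ vanishes on some cover $T'\to T$. By Lemma~\ref{lem:cover} we may take $T'\in\cT$. The fibre $T''$ of this cover lies in $\cT$, and $f$ factors through the boundary map $\nu T\to\Sigma\nu T''$.

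Taking $V=\Sigma\nu T_1$ in this argument shows that any extension of $\nu T$ by $\nu T_1$ comes from pushing out $T''\to T'\to T$ along a map $T''\to T_1$. The pushout is again $R$-exact, so $\nu\cT$ is closed under extensions.

Second, $(*_j)$ is closed under extensions. Let $X'\to X\to X''$ be a cofibre sequence whose outer terms satisfy $(*_j)$, and let $X\to V$ be a map to a $j$-connective object. Factor its restriction to $X'$ through $\Sigma^j\nu T_1\to V$, and let $V'$ be the cofibre of the latter map. Then $V'$ is $j$-connective, so the induced map $X''\to V'$ factors through some $\Sigma^j\nu T_2$. Thus $X\to V$ factors through $V\times_{V'}\Sigma^j\nu T_2$, which lies in $\Sigma^j\nu\cT$.

Now let $P\in\Spfp$. Being compact and cellular, $\nu P$ lies in the thick subcategory generated by the bigraded spheres. It therefore satisfies $(*_j)$ for some $j\geq0$. Starting from $P_0=P$, choose $R$-exact sequences
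\[
P_{i+1}\to T_i\to P_i,\qquad T_i\in\cT,
\]
for $0\leq i<j$. By $(*_j)$, the composite boundary map $\nu P\to\Sigma^j\nu P_j$ factors through a map induced by some $T_j\to P_j$ with $T_j\in\cT$. Add a summand to $T_j$ to make this a cover, and let $P_{j+1}$ be its fibre.

The map $\nu P\to\Sigma^{j+1}\nu P_{j+1}$ is now null, so $\Sigma^j\nu P_{j+1}$ is a retract of its fibre. That fibre is an iterated extension of the $\Sigma^i\nu T_i$ for $i\leq j$, and so satisfies $(*_j)$. Applying $(*_j)$ to the identity of $\Sigma^j\nu P_{j+1}$ shows that $P_{j+1}$ is a retract of an object of $\cT$. By 2-out-of-3, all the $P_i$ lie in $\cT$.
\end{proof}

\begin{example}
Cellularity alone does not imply (a). Take $R=\mathrm{H}\Q\times\mathrm{H}\F_p$. Every finite spectrum is $R$-projective, and $\Syn_R$ is cellular by \cite[Theorem~1.1]{Law} because $R$ is connective. The difference of total dimensions $\dim H_*(P;\F_p)-\dim H_*(P;\Q)$ is nonnegative and additive in $R$-exact sequences. It therefore vanishes on $\Thick^R(\Sph)$, but it does not vanish on $\Sph/p$.
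\end{example}

\section{Cellular quotients}

Fix $E$ as in Theorem~\ref{thm:A}. Let $\m\subseteq E_0$ be the maximal ideal, and put $v_0=p$ and $I_j=(v_0,\dots,v_{j-1})$. We identify ideals of $E_0$ with homogeneous ideals of $E_*$. An ideal is \emph{invariant} if it is an $E_*E$-subcomodule of $E_*$.

By Hovey and Strickland \cite[Theorem~D]{HS05}, every finitely generated $E_*E$-comodule has a finite \emph{Landweber filtration}, whose quotients are shifts of the comodules $E_*/I_j$ with $j\leq h$. In particular, an invariant ideal generated by a regular sequence of length $c$ has radical $I_c$.

For a regular sequence $x_1,\dots,x_c$ generating $I$, we set
\[
R=E/I=E/x_1\otimes_E\dots\otimes_EE/x_c.
\]
Each element of $I$ acts nullhomotopically on $R$, and $R$ admits an associative unital product in the homotopy category of $E$-modules \cite{Str}. The site $\Spfp$ does not depend on the product. The $E$-module $R$ does not depend on the generators: given other generators $x_i'$, extend the unit to maps $E/x_i'\to R$ and multiply these together. The same remarks apply after flat base change to another even $\E_\infty$-ring, such as $E\otimes E$.

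Let $\cP\subseteq\Thick^R(\Sph)$ be the closure of the spheres and $0$ under $R$-exact extensions. It is closed under finite sums, shifts and duals.

\begin{proposition}\label{prop:adams}
If $I$ is invariant, then $R$ is a filtered colimit of objects of $\cP$, and in particular is of Adams type. Conversely, if $R$ is of Adams type, then $I$ is invariant.
\end{proposition}
\begin{proof}
A spectrum is a filtered colimit of objects of $\cP$ if and only if every map to it from a finite spectrum factors through $\cP$. Call such spectra \emph{good}. They are closed under filtered colimits.

They are also closed under $R$-exact extensions $X\to Y\to Z$. Indeed, by writing $Z$ as a colimit we may assume that $Z\in\cP$. Write $X=\operatorname{colim}X_\beta$ with $X_\beta\in\cP$. The boundary map lifts to $Z\to\Sigma X_\beta$, and this lift is zero on $R_*$ for large $\beta$, since $R_*Z$ is finitely generated. Then $Y$ is the colimit of the spectra $\fib(Z\to\Sigma X_\beta)\in\cP$.

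The spectrum $E$ is good, being a filtered colimit of finite spectra with even cells \cite[Proposition~2.12]{HS99}. If $I$ is invariant, then $\eta_R(x_i)\in\eta_L(I)E_*E$, so $x_i\colon N\to N$ is zero on $R$-homology for every $E$-module $N$. Thus $R$ is an iterated $R$-exact extension of shifts of $E$, and is good. The universal coefficient condition in the definition of Adams type is automatic, because $R\otimes P$ is a free homotopy $R$-module for $P\in\Spfp$.

Conversely, suppose that $R$ is of Adams type. Let $j$ be maximal with $I_j\subseteq\sqrt I$. We first show that $\sqrt I=I_j$, for which we may assume $j<h$.

For a prime $\mathfrak q\subseteq E_0$, let $K(\mathfrak q)=E_{\mathfrak q}/\mathfrak q$. This is a field spectrum, so it is a sum of shifts of the Morava K-theory whose height is that of its formal group \cite[Proposition~1.8]{HoS}. By induction on cells, the dimension of $K(\mathfrak q)_*P$ for a finite spectrum $P$ depends only on this height $i$. Call it $r_i$.

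Suppose $R_*P$ is free of rank $r$. For $\mathfrak q\supseteq I$, the module $K(\mathfrak q)\otimes_ER$ is a nonzero finite sum of shifts of $K(\mathfrak q)$, so $K(\mathfrak q)_*P$ has dimension $r$. There are such primes of heights $j$ and $h$, and therefore $r_j=r_h$.

Put $M_i=(E/I_i)_*P$, and consider the $v_i$-Bockstein spectral sequence starting from $M_{i+1}$. Localising it at $I_{i+1}$ shows that $r_i\leq r_{i+1}$, with equality only if the localised differentials all vanish. We have equality for $j\leq i<h$. If $M_{i+1}$ is free over $E_*/I_{i+1}$, it embeds in its localisation, so the differentials themselves vanish. By finite generation, $v_i$ is then injective on $M_i$ with quotient $M_{i+1}$, and $M_i$ is free over $E_*/I_i$. By descending induction this holds for all $j\leq i<h$.

Passing to a filtered colimit of such $P$, we find that $v_i$ is injective on
\[
(E/I_i)_*R\cong E_*E\otimes_{E_*}\pi_*(E/I_i\otimes_ER),\qquad j\leq i<h.
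\]
Here we use that $I_i$ is invariant and that $v_i$ is invariant modulo $I_i$. Hence $v_j,\dots,v_{h-1}$ is a regular sequence on $\pi_*(E/I_j\otimes_ER)$. This module is nonzero, finitely generated and killed by $I$, so $\dim E_0/I\geq h-j$. As $I_j$ is prime of dimension $h-j$, we obtain $\sqrt I=I_j$.

Finally, consider the map of flat $R_*$-modules $R_*E\to R_*R$. The composite
\[
(E/I_j)_*E=R_*E/I_j\to R_*R/I_j\to(E/I_j)_*R
\]
is split injective, because each $\eta_R(x_i)$ lies in $I_jE_*E$. Since $I_j$ is nilpotent in $R_*$, filtering by its powers shows that $R_*E\to R_*R$ is injective. This map kills $\eta_R(I)$, so $\eta_R(I)$ vanishes in $R_*E=E_*E/\eta_L(I)$. Thus $I$ is invariant.
\end{proof}

In the rest of this section and in the next, $I$ is invariant. By Propositions~\ref{prop:criterion} and~\ref{prop:adams},
\begin{equation}\label{eq:criterion}
\Syn_R\text{ is cellular}\quad\Longleftrightarrow\quad\Thick^R(\Sph)=\Spfp.
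\end{equation}

\begin{theorem}\label{thm:positive}
If $I$ is prime, or if $I=(p^k)$ and $h<p-1$, then $\Syn_R$ is cellular.
\end{theorem}

We regard comodules as synthetic spectra via (S3). The problem then reduces to a single comodule.

\begin{lemma}\label{lem:reduction}
If the quotient $E_*/I_c$ of the comodule $R_*$ is cellular, then $\Syn_R$ is cellular.
\end{lemma}
\begin{proof}
For any spectrum $X$, the object $\tau^{-1}\nu X$ is cellular by (S2). The cofibre of $\nu X\to\tau^{-1}\nu X$ is built from bigraded shifts of $\nu X/\tau$. So $\nu X$ is cellular whenever $R_*X$ is, and it suffices to treat $R_*P$ for $P\in\Spfp$.

By Lemma~\ref{lem:cover}, $R_*P$ is a quotient of $R_*P'$ for some $P'\in\cP$. It therefore has a finite filtration by shifts of quotients of the comodule $R_*$. Each $\eta_R(x_i)$ acts nullhomotopically on the $E\otimes E$-module $R\otimes E$, so $E_*E/I=R_*E\to R_*R$ is a split injection of $E_*E$-modules. Consequently the quotient comodules of $R_*$ are the $E_*/J$ with $J\supseteq I$ invariant, and their coactions are induced from their $E_*E$-coactions.

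The Landweber filtration now reduces us to $E_*/I_j$ for $j\geq c$. These are cellular by the hypothesis and the short exact sequences given by multiplication by $v_j$ on $E_*/I_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If $I$ is prime, then $E_*/I_c=\nu\Sph/\tau$ is cellular. So suppose that $I=(p^k)$ with $k\geq2$ and $h<p-1$. Then $R=E\otimes\Sph/p^k$, and we must show that $E_*/p$ is cellular.

The fibre of $p\colon\nu\Sph\to\nu\Sph$ has connective cover $\nu(\Sigma^{-1}\Sph/p)$, and its only negative homotopy object is $E_*/p$. It is therefore enough to show that $\nu(\Sph/p)$ is cellular. As in the lemma, this follows if $M=R_*(\Sph/p)$ is cellular.

For $a\leq k$, the even and odd parts of $R_*(\Sph/p^a)$ are each naturally a copy of $E_*(\Sph/p^a)$, up to shift. Hence the maps $\Sph/p\to\Sph/p^k\xrightarrow{p}\Sph/p^k\to\Sph/p$ induce an exact sequence
\[
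0\to M\to R_*(\Sph/p^k)\to R_*(\Sph/p^k)\to M\to0.
\]
The middle terms are extensions of shifts of $R_*$, so the resulting map $M\to\Sigma^2M$ has cellular cofibre. It remains to show that the colimit of $M\to\Sigma^2M\to\Sigma^4M\to\cdots$ is zero. By (S1) and (S3), it suffices that $\Ext^s_{R_*R}(R_*P,M)=0$ for $P\in\Spfp$ and $s\gg0$.

Consider the resolution $\Sph/p\to E^{\otimes\bullet+1}\otimes\Sph/p$. It splits after tensoring with the $E$-module $R$. Its terms are retracts of spectra of the form $R\otimes X$, because $p^k$ is null on $\Sph/p$. It is thus an $R$-Adams resolution, and
\[
\Ext^s_{R_*R}(R_*P,M)\cong H^s\pi_*(E^{\otimes\bullet+1}\otimes DP/p)\cong\Ext^s_{E_*E}(E_*,E_*(DP/p)).
\]
Since $p>h+1$, all $\Ext$ groups of $E_*E$-comodules vanish for $s>h^2+h$ \cite[Theorem~2.4]{Pst21}.
\end{proof}

\begin{remark}
We have included the case $I=0$ rather than quoting it, because the induction in \cite[Theorem~1.4]{BvN} applies Nakayama's lemma to a skeleton which need not be $E$-projective. For example, take $h=1$ and let $P$ be the fibre of $v_1\colon\Sph^{2p-2}\to\Sph/p$. Then $P$ is $E$-projective, but neither $P\to\Sph^{2p-2}$ nor $\Sigma^{-1}\Sph/p\to P$ is a cover. Theorem~\ref{thm:positive} and \eqref{eq:criterion} confirm both the statement of that theorem and the equality $\Thick^E(\Sph)=\Sp_E^{\mathrm{fp}}$.
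\end{remark}

\section{Non-cellular quotients}

An invariant regular ideal with $c=1$ is principal with radical $(p)$, and so equals $(p^k)$. Two cases therefore remain. In each we construct an invariant of $R$-homology which vanishes on $\Thick^R(\Sph)$ but cannot vanish on all of $\Spfp$.

\begin{theorem}\label{thm:codim2}
If $c\geq2$ and $I$ is not prime, then $\Syn_R$ is not cellular.
\end{theorem}

We build the obstruction among $E$-modules, and bring it back to spectra with the following lemma. Let $\G$ be the extended Morava stabiliser group, and write $gN$ for the base change of an $E$-module $N$ along $g\in\G$.

\begin{lemma}\label{lem:descent}
Let $E$ be the Morava E-theory of the Honda formal group over $\F_{p^h}$. Let $N$ be a compact $E$-module whose homotopy is killed by a power of $\m$. Then there are a spectrum $W$ and finitely many $g_i\in\G$, with $g_1=1$, such that $E\otimes W\simeq\bigoplus_ig_iN$ as $E$-modules.
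\end{lemma}
\begin{proof}
Let $V$ be a finite spectrum of type $h$. The thick subcategory of $E$-modules generated by $E\otimes V$ contains $E/\m\otimes V$, and hence its retract $E/\m$. It therefore contains $E/(v_0^a,\dots,v_{h-1}^a)$ for all $a$. For large $a$, the module $N$ is a retract of its tensor product with this quotient. So $N\in\Thick(E\otimes V)$.

As $U$ ranges over the open normal subgroups of $\G$, the maps of $E$-local $\E_\infty$-rings
\[
\operatorname{colim}_UE^{hU}\to E,\qquad E\otimes E^{hU}\to\prod_{g\in\G/U}E
\]
are $K(h)$-equivalences; see \cite{DH} and \cite[Theorem~5.4.4]{Rog}. Here the component at $g$ is the identity on $E$ and is $g$ on $E^{hU}$. Both maps become equivalences after tensoring with $V$.

The first equivalence gives $E\otimes\End(V)\simeq\operatorname{colim}_UE^{hU}\otimes\End(V)$. Passing to perfect modules commutes with filtered colimits of rings. Hence $N\simeq E\otimes_{E^{hU}}W$ for some $U$ and some $E^{hU}$-module $W\in\Thick(E^{hU}\otimes V)$. The second equivalence then gives
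\[
E\otimes W=(E\otimes E^{hU})\otimes_{E^{hU}}W\simeq\bigoplus_{g\in\G/U}gN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim2}]
We first reduce to the theory in Lemma~\ref{lem:descent}, which for the moment we call $E'$. By \cite[Theorem~A]{HS05}, $I$ is extended from an invariant ideal of $\mathrm{BP}_*$. Let $I'$ be the extension of that ideal to $E'$. The homotopy of $F=E\otimes E'$ is faithfully flat over both $E_*$ and $E'_*$, and $IF_*=I'F_*$. So $I'$ is generated by $c$ elements, has radical $I_c$, and differs from $I_c$. It is thus regular and not prime. The equivalence $F/I\simeq F/I'$ gives a natural isomorphism
\[
F_*\otimes_{E_*}(E/I)_*X\cong F_*\otimes_{E'_*}(E'/I')_*X.
\]
By faithful flatness, the two quotients define the same site. We may therefore assume $E=E'$.

\emph{Construction of an $E$-module.} The ring $B=E_0/I$ is not a domain, and hence is not regular. We can therefore choose the generators of $I$ so that $x=x_1$ lies in $\m^2$. Put
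\[
y=x_2,\qquad R'=E/(x,x_3,\dots,x_c),\qquad B'=R'_0,
\]
so that $R=R'\otimes_EE/y$. The Bockstein $E/y\to\Sigma E\to\Sigma E/y$ induces a map $Q\colon R\to\Sigma R$ with $Q^2=0$. For an $E$-module $N$, this makes $R^E_*N=\pi_*(R\otimes_EN)$ into a differential graded $R_*$-module. In particular this applies to $R_*X=R_*^E(E\otimes X)$.

There is a square matrix $\phi$ of some size $r\geq1$, with entries in $\m$, such that $\phi^2=x$. Indeed, write $x=\sum a_ib_i$ with $a_i,b_i\in\m$, and take the sum of contraction with $(a_i)$ and multiplication by $(b_i)$ on an exterior algebra. The doubly infinite complex with all differentials equal to $\phi$ is exact over $E_0/x$. It stays exact modulo a regular sequence, so it is exact over $B'$ and over $B$. The same holds for the transpose of $\phi$.

Let $N_0=\cofib(\phi\colon E^r\to E^r)$, and let $\delta_0$ be the composite $N_0\to\Sigma E^r\to\Sigma N_0$. By the octahedral axiom, $\cofib(\delta_0)\simeq\Sigma(E/x)^r$. Since $E$ is $2$-periodic, $\delta_0$ and $\Sigma\delta_0$ assemble into a self-map $\delta$ of $N_1=N_0\oplus\Sigma N_0$. Define
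\[
N=\cofib(y+\delta\colon N_1\to N_1),\qquad C=R^E_*N.
\]

We compute $C$ in two ways. As $y$ is null on $R$, we have $R\otimes_EN\simeq R\otimes_E\cofib(\delta)$. As $x$ is also null on $R$, this shows that $C$ is a finitely generated free $R_*$-module.

On the other hand, the homotopy of $R'\otimes_EN_0$ is $\coker\phi_{B'}$ in even degrees and $\ker\phi_{B'}\cong\coker\phi_{B'}$ in odd degrees. These are submodules of free $B'$-modules, so $y$ acts injectively on them. The map $\delta_0$ acts by zero, since its only possibly nonzero component is the natural map $\ker\phi_{B'}\to\coker\phi_{B'}$. Every homotopy group of $R'\otimes_EN$ is therefore isomorphic to
\[
Z=(\coker\phi_B)^{\oplus2}.
\]
This module is killed by $y$. Hence $(C,Q)$ is spliced together from short exact sequences $0\to Z\to C_n\to Z\to0$.

Resolving $Z$ by means of $\phi$ gives $\Ext^1_B(Z,B)=0$ and $\Tor_1^B(Z,B/\m)\neq0$. We conclude that
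\begin{equation}\label{eq:C}
H_*\Hom_{R_*}(C,R_*)=0\qquad\text{and}\qquad H_*(C/\m C)\neq0.
\end{equation}

\emph{The invariant.} For a differential graded $R_*$-module $M$, put $H(M)=H_*\Hom_{R_*}(C,M)$. This takes short exact sequences to long exact sequences, and it vanishes on $R_*$ by \eqref{eq:C}. Suppose that $\Syn_R$ is cellular. Then \eqref{eq:criterion} gives $H(R_*P)=0$ for all $P\in\Spfp$.

We claim that $H(R_*W)=0$ for every spectrum $W$ such that $R_*W$ is finitely generated and of finite projective dimension. By repeatedly taking fibres of covers from $\Spfp$, we may assume that $R_*W$ is projective. Choose covers $P_0\to W$ and $P_1\to\fib(P_0\to W)$ with $P_0,P_1\in\Spfp$. The map $R_*P_1\to R_*P_0$ has cokernel $R_*W$, so its kernel is projective too. Thus $P=\cofib(P_1\to P_0)$ lies in $\Spfp$. The induced map $P\to W$ retracts the inclusion of the cokernel $R_*W\subseteq R_*P$, compatibly with $Q$. This proves the claim.

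Extend $x_1,\dots,x_c$ by elements $z=(z_1,\dots,z_{h-c})$ to a maximal regular sequence in $\m$, and put
\[
\overline N=N\otimes_EE/(z)\otimes_EE/(x_3,\dots,x_c).
\]
The homotopy of $N$ is $\coker(\phi)/y$ in each degree, which is killed by $x$ and $y$. So $\pi_*\overline N$ is killed by a power of $\m$. Since $z$ is regular on $C$ and $x_3,\dots,x_c$ are null on $R'$, the complex $R_*^E\overline N$ is a nonempty finite sum of shifts of $C/zC$. In particular it has finite projective dimension as an $R_*$-module. The same is true of $R_*^E(g\overline N)$ for $g\in\G$, because invariance of $I$ gives $gR\simeq R$.

Apply the claim to the spectrum $W$ that Lemma~\ref{lem:descent} associates to $\overline N$. It follows that $H(C/zC)=0$, so the projection $C\to C/zC$ is nullhomotopic. Modulo $\m$ this projection is the identity of $C/\m C$, which contradicts \eqref{eq:C}.
\end{proof}

When $I$ is principal there is no second generator $y$. Its role is taken over by a periodic class in the cohomology of a Morava stabiliser group.

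\begin{theorem}\label{thm:codim1}
If $I=(p^k)$ with $k\geq2$, and $h\geq p-1$, then $\Syn_R$ is not cellular.
\end{theorem}

Let $n$ be the largest multiple of $p-1$ with $n\leq h$. Choose an invariant ideal of the form $J=(p^k,v_1^{a_1},\dots,v_{n-1}^{a_{n-1}})$, with all $a_i\geq1$. We abbreviate $\Ext_{E_*E}^{s,t}(E_*,M)$ to $\Ext^{s,t}(M)$, and omit $t$ when all internal degrees are meant.

\begin{lemma}\label{lem:theta}
For some $m>0$ there is a class $\theta\in\Ext^{2m,0}(E_*/J)$ whose image in $\Ext^*(E_*/I_n)$ is not nilpotent.
\end{lemma}
\begin{proof}
For $1\leq j\leq h$, change of rings identifies $\Ext^*(v_j^{-1}E_*/I_j)$ with the cohomology of the $j$th Morava stabiliser algebra. This vanishes above degree $j^2$ if $p-1$ does not divide $j$. It contains a non-nilpotent class of positive degree if $p-1$ divides $j$. For these facts see \cite{HS05} and \cite[Theorems~6.1.1 and~6.2.10]{Rav}. Take such a class for $j=n$. After raising it to a power and multiplying by a power of $v_n$, we may assume that it has even cohomological degree and internal degree zero.

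The cokernel of $E_*/I_j\to v_j^{-1}E_*/I_j$ is a filtered colimit of iterated extensions of shifts of $E_*/I_{j+1}$, and $E_*/I_{h+1}=0$. By descending induction and the choice of $n$, we have $\Ext^s(E_*/I_j)=0$ for $j>n$ and $s\gg0$. Hence a power of our class lifts to $\Ext^*(E_*/I_n)$.

Finally, $E_*/J\to E_*/I_n$ is a finite composite of square-zero extensions of comodule algebras whose kernels are killed by $p$. The connecting map of such an extension is a derivation, so it kills $p$th powers of even classes. A further power therefore lifts to $\Ext^*(E_*/J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim1}]
The functor $R_*X=E_*(\Sph/p^k\otimes X)$ takes values in the abelian category $\cA$ of $E_*E$-comodules killed by $p^k$. Let $\Pi$ be the doubly infinite acyclic complex
\[
\cdots\to\Z/p^k\xrightarrow{\ p\ }\Z/p^k\xrightarrow{p^{k-1}}\Z/p^k\xrightarrow{\ p\ }\Z/p^k\to\cdots,
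\]
with generator $e_i$ in degree $i$. Writing $\Omega^*(M)$ for the cobar complex of $M\in\cA$, define
\[
H(M)=H^*\bigl(\Omega^*(M)\otimes_{\Z/p^k}\Pi\bigr),
\]
where the total complex is formed with direct sums. This extends to a cohomological functor on $D^b(\cA)$. We have $H(R_*)=H^*(\Omega^*(E_*)\otimes_\Z\Pi)=0$ by the K\"unneth theorem, since $\Omega^*(E_*)$ is torsion-free. Suppose that $\Syn_R$ is cellular. Then $H(R_*P)=0$ for all $P\in\Spfp$, by \eqref{eq:criterion}.

\emph{Vanishing on perfect complexes.} Let $Z\in\cA$ be finitely generated and concentrated in even degrees. We claim that $Z$ is the cokernel on $E$-homology of a map $P_1\to P_0$ of finite spectra with even cells. By Brown representability, extended comodules on injective $E_*$-modules are realised by spectra, and so are all maps between them. Hence $Z$ is the kernel on $E$-homology of some map $X^0\to X^1$. By the proof of Lemma~\ref{lem:cover}, even-degree classes in $E$-homology come from finite spectra with even cells. Applying this to $\fib(X^0\to X^1)$ gives a map $P_0\to X^0$ with image $Z$. Applying it to $\fib(P_0\to X^0)$ gives $P_1$.

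Suppose in addition that $Z$ is projective over $R_*$. The map $R_*P_1\to R_*P_0$ has cokernel $Z$ and projective kernel, so $P=\cofib(P_1\to P_0)$ lies in $\Spfp$. The even part of $R_*P$ is $Z$, and it is a direct summand in $\cA$. So $H(Z)=0$. Taking resolutions by the comodules $R_*P_0$ and truncating them, we deduce:
\begin{quote}
$(\dagger)$ The functor $H$ vanishes on every bounded complex of even comodules in $\cA$ which is perfect as a complex of $R_*$-modules.
\end{quote}

\emph{A perfect complex on which $H$ is nonzero.} Put $D=E_*/J$ and $M=D/p$. The module $D$ is flat over $\Z/p^k$ and perfect over $R_*$. Let $\chi_0\colon\F_p\to\F_p[2]$ be the map in $D(\Z/p^k)$ classifying
\[
0\to\F_p\to\Z/p^k\xrightarrow{\ p\ }\Z/p^k\to\F_p\to0.
\]
The cobar resolution represents the class of Lemma~\ref{lem:theta} by a Yoneda extension of $D$ by $D$ consisting of even comodules which are flat $D$-modules. This gives a map $D\to D[2m]$. Using $M=D\otimes^L_{\Z/p^k}\F_p$, we obtain two commuting maps in $D^b(\cA)$,
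\[
\chi=D\otimes\chi_0\colon M\to M[2],\qquad\theta\colon M\to M[2m].
\]
The cone of $\chi$ is a shift of the complex $D\xrightarrow{p}D$, so it is perfect over $R_*$. The same then holds for the cone of $\chi^m$. The map $\theta$ is zero in $D(R_*)$, because the Yoneda extension splits over $D$. So the cone of $\chi^m-\theta$ is perfect over $R_*$ as well. By $(\dagger)$, both $\chi$ and $\chi^m-\theta$ act bijectively on $H(M)$.

As $k\geq2$, the differential of $\Pi$ vanishes modulo $p$. Therefore
\[
H(M)=\bigoplus_{s\geq0,\ i\in\Z}\Ext^s(M)\,e_i,
\]
and $\theta$ acts by multiplication, up to sign. By naturality for the unit $\Z/p^k\to\Omega^*(D)$, the map $\chi$ sends $e_i$ to an $\F_p$-multiple of $e_{i+2}$. This multiple is nonzero because $\chi$ is bijective.

Put $\gamma=\theta\chi^{-m}$, so that $1-\gamma$ is bijective. The element $\gamma^je_0$ is a unit multiple of $\theta^je_{-2mj}$, which is nonzero by Lemma~\ref{lem:theta}. The image of $\gamma^l=\theta^l\chi^{-ml}$ lies in the summands with $s\geq2ml$. If $(1-\gamma)a=e_0$, then for every $l$ we have
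\[
a=e_0+\gamma e_0+\dots+\gamma^{l-1}e_0+\gamma^la.
\]
Thus $a$ has a nonzero component with $s=2mj$ for every $j\geq0$. This is impossible in a direct sum.
\end{proof}

\section{A non-cellular $\E_\infty$-ring}\label{sec:Einfty}

In this section we localise $\KU$ at $p$. Let $L$ be the localisation of the $\E_\infty$-ring $\KU[\lambda^{\pm1}]=\KU\otimes\Sigma^\infty_+\Z$ at the prime ideal $(p)$. Thus
\[
L_*=O[\beta^{\pm1}],\qquad O=\Z[\lambda]_{(p)},
\]
where $O$ is a discrete valuation ring with residue field $\F_p(\lambda)$.

Form the $\Z$-graded $\E_\infty$-rings $L[s^{\pm1}]$ and $L[t^{\pm1}]$, with $s$ and $t$ in degree zero and of weights $1$ and $-1$. Their rationalisations are localisations of free graded $\E_\infty$-$\Q$-algebras. So there is a graded $\E_\infty$-map
\[
\psi\colon L[t^{\pm1}]\to L_\Q[s^{\pm1}],\qquad\lambda\mapsto\lambda,\quad\beta\mapsto\lambda\beta,\quad t\mapsto ps^{-1}.
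\]
We also write $\psi$ for its weight zero part. Let
\[
R=L[s^{\pm1}]\times_{L_\Q[s^{\pm1}]}L[t^{\pm1}]
\]
be the pullback of $\psi$ along the rationalisation map, summed over all weights. This is a $\KU$-local $\E_\infty$-ring, and $R_*X$ carries a natural weight grading. The image of $R_*$ in $\pi_*L_\Q[s^{\pm1}]$ is $L_*[s,t]/(st-p)$. Killing $s$ and $t$ gives a weight-preserving ring map $R_*\to L_*/p$, whose target lies in weight zero.

\begin{lemma}\label{lem:weights}
Let $P$ be a finite spectrum with $\KU_*P$ torsion-free. Then $R_*P$ is free on finitely many weight-homogeneous generators. For $P=D\mathbf{CP}^p_+$, one of these generators has nonzero weight.
\end{lemma}
\begin{proof}
Rationalisation and $\psi$ embed $L_*P$ as two graded $L_*$-lattices $\Lambda_1,\Lambda_2\subseteq(L_\Q)_*P$. Choose a homogeneous basis $e_i$ of $\Lambda_1$ such that the elements $p^{n_i}e_i$ form a basis of $\Lambda_2$, for suitable integers $n_i$. Since
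\[
s^{n_i}e_i=\psi(t)^{-n_i}\cdot p^{n_i}e_i,
\]
the Mayer--Vietoris sequence lifts this element to a class of weight $n_i$ in $R_*P$. These classes define a map from a free $R$-module to $R\otimes P$. It becomes an equivalence after base change to each of the other three corners of the pullback square, so it is an equivalence.

For $P=D\mathbf{CP}^p_+$, the degree zero part of $\Lambda_1$ is $O[z]/z^{p+1}$. Rationally we have $1+z=\exp(\beta\xi)$ for a generator $\xi\in H^2(\mathbf{CP}^p)$. Hence $\Lambda_2$ contains $(1+z)^\lambda$. Its coefficient $\binom{\lambda}{p}$ does not lie in $O$, so $\Lambda_1\neq\Lambda_2$ and some $n_i$ is nonzero.
\end{proof}

\begin{lemma}\label{lem:Einfty_adams}
The ring spectrum $R$ is of Adams type.
\end{lemma}
\begin{proof}
We first show that $\KU_*R$ is torsion-free. Write $u$ for the Bott class of the left factor in $A=\KU_*L$. The ring $A$ is torsion-free and contains $A^\circ=O[u^{\pm1},\beta^{\pm1}]$. Moreover $A_\Q=A^\circ[1/p]$ and $\psi A^\circ=A^\circ$.

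Since $v_1$ is invariant modulo $p$, the element $a=(\beta/u)^{p-1}-1$ lies in $pA$. Hence $b=\psi(a)$ lies in $p\,\psi A$. The element $b-\lambda^{p-1}a=\lambda^{p-1}-1$ is a unit of $O$, so $a^l$ and $b^l$ generate the unit ideal of $A^\circ$ for every $l$. It follows that $A^\circ\subseteq p^lA+p^l\psi A$ for every $l$. Therefore $A+p^{-w}\psi A=A_\Q$ for every weight $w$. By the Mayer--Vietoris sequence, $\KU_*R$ embeds in $A[s^{\pm1}]\times A[t^{\pm1}]$, and so is torsion-free.

Now let $f\colon X\to R$ be a map from a finite spectrum. Lemma~\ref{lem:cover}, applied to $\KU$, gives a finite $\KU$-projective $P_0$ and a map $P_0\to\fib(f)$ whose image in $\KU_*X$ is the kernel of $f_*$. Then $f$ factors through $P=\cofib(P_0\to X)$. The module $\KU_*P$ is an extension of a submodule of $\KU_{*-1}P_0$ by a submodule of $\KU_*R$, so it is torsion-free. By Lemma~\ref{lem:weights} we have $P\in\Spfp$. Thus $R$ is a filtered colimit of objects of $\Spfp$.
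\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $P\in\Spfp$, let $G(P)$ be the sum of the parts of nonzero weight of $L_*/p\otimes_{R_*}R_*P$. An $R$-exact sequence in $\Spfp$ gives a split sequence of $R_*$-modules, so $G$ takes it to a short exact sequence. By (S1), the Eilenberg--MacLane spectra of the groups $\Hom_{\F_p}(G(P),\F_p)$ define a synthetic spectrum $Y$.

This object is truncated, and hence hypercomplete. It vanishes on all spheres, so its bigraded homotopy groups are zero. It is nonzero by Lemma~\ref{lem:weights}.
\end{proof}

\section{Filtered models}

For any $R$ of Adams type, the Whitehead filtration of $\tau^{-1}\nu\Sph$ defines a symmetric monoidal left adjoint $\FilSp\to\Syn_R$, whose right adjoint is $\sigma$ \cite[Section~2]{BvN}. Apply the filtered Schwede--Shipley theorem \cite[Proposition~3.16]{Pst24} to the subcategory of cellular objects. It shows that the induced symmetric monoidal left adjoint
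\[
\rho\colon\Mod_{\sigma\nu\Sph}(\FilSp)\to\Syn_R
\]
is fully faithful, with image the cellular objects.

\begin{corollary}\label{cor:filtered}
Let $R=E/I$ with $I$ invariant and regular. Then $\sigma$ is a symmetric monoidal equivalence $\Syn_R\simeq\Mod_{\sigma\nu\Sph}(\FilSp)$ if and only if $\Syn_R$ is cellular. In all cases, $\hSyn_R$ is cellular, and is symmetric monoidally equivalent to the Bousfield localisation of $\Mod_{\sigma\nu\Sph}(\FilSp)$ at $\sigma\nu R$.
\end{corollary}
\begin{proof}
The first statement follows from the description of the image of $\rho$.

By Proposition~\ref{prop:adams} and (S2), the object $\nu R$ is cellular. So if $\pi_{*,*}Y=0$, then $\pi_{*,*}(\nu R\otimes Y)=0$, and the hypercompletion of $Y$ vanishes by (S4). In particular $\hSyn_R$ is cellular.

Applying this to the cofibre of the counit $\rho\sigma Y\to Y$ shows that the counit becomes an equivalence after hypercompletion. Hence the symmetric monoidal functor $\Mod_{\sigma\nu\Sph}(\FilSp)\to\hSyn_R$ has a fully faithful right adjoint. Its kernel consists of those $M$ for which $\nu R\otimes\rho M\simeq\rho(\sigma\nu R\otimes M)$ vanishes. These are exactly the $\sigma\nu R$-acyclic modules.
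\end{proof}

\end{document}
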